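\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\db}{\overline\partial}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\rk}{rk}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\theoremstyle{definition}
\newtheorem{deff}{Definition}[section]
\newtheorem{oss}[deff]{Remark}
\theoremstyle{plain}
\newtheorem{teo}[deff]{Theorem}
\newtheorem{lem}[deff]{Lemma}
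\newtheorem{prop}[deff]{Proposition}
\newtheorem{cor}[deff]{Corollary}
\numberwithin{equation}{section}

\title{The Poincar\'e Lemma on Quadratic CR Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the degrees in which the tangential Cauchy--Riemann complex of an arbitrary quadratic CR manifold is locally exact. Exactness holds in degree $q$ if and only if the negative parts of the $q$-th and $(q+1)$-th eigenvalues of the scalar Levi forms are uniformly comparable. In particular, it is not determined by the signatures of these forms. We also show that the signatures do determine exactness on tempered currents with prescribed semialgebraic spectrum.
\end{abstract}
\maketitle

\section{Introduction}

Let $f$ be a smooth $(0,q)$-form, $q\ge 1$, defined near a point of $\C^n$. By the Dolbeault--Grothendieck lemma, the equation $\db u=f$ can be solved near that point as soon as $\db f=0$. The corresponding statement for the tangential operator $\db_b$ of a CR manifold is called the Poincar\'e lemma in degree $q$. Lewy's example~\cite{Lewy} shows that it may fail, and the problem is then to find the degrees in which it holds.

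We shall solve this problem for all quadratic CR manifolds, with no assumption on the codimension or on the Levi form. These are the manifolds
\[
\cM\coloneqq\{(\zeta,z)\in E\times F_\C\colon \Im z=\Phi(\zeta,\zeta)\},
\]
where $E$ is a complex vector space of dimension $n$, $F$ is a real vector space of dimension $m$, and $\Phi\colon E\times E\to F_\C$ is hermitian. They are the second order models of generic CR submanifolds, and they include the \v Silov boundaries of Siegel domains. For $\lambda\in F'$, write $n_+(\lambda)$ and $n_-(\lambda)$ for the numbers of positive and negative eigenvalues of the scalar Levi form $\langle\lambda,\Phi\rangle$.

The classical criteria are stated in terms of these numbers. On $\cM$, they read as follows. By the work of Andreotti and Hill~\cite{AH} for $m=1$, and of Airapetyan and Henkin~\cite{AiH} and Nacinovich~\cite{Nac} in general, the Poincar\'e lemma holds in degree $q$ under the condition
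\begin{equation}\tag*{$Y(q)$}
n_-(\lambda)>q\quad\text{or}\quad n_+(\lambda)>n-q\qquad\text{for every $\lambda\neq 0$.}
\end{equation}
Andreotti, Fredricks, and Nacinovich~\cite{AFN} proved that it fails if $n_-(\lambda)=q$ for some non-degenerate scalar Levi form. Hill and Nacinovich~\cite{HN} extended this to degenerate forms subject to a regularity condition, which holds where the rank is locally maximal. For the Kohn Laplacian on $(0,q)$-forms on $\cM$, Peloso and Ricci~\cite{PR} obtained a complete answer: it is hypoelliptic if and only if $Y(q)$ holds, and locally solvable if and only if no non-degenerate scalar Levi form has $n_-(\lambda)=q$. They also studied $\db_b u=f$ for Schwartz data in~\cite{PR2}. For the Poincar\'e lemma, however, a gap remains. For instance, on the \v Silov boundary of an irreducible symmetric domain of rank at least $2$, not of tube type, $Y(q)$ holds for no $q$.

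It turns out that no condition on the signatures can close this gap. Fix a scalar product on $E$, let $a_1(\lambda)\le\dots\le a_n(\lambda)$ be the eigenvalues of $\langle\lambda,\Phi\rangle$, and set $\mu_j\coloneqq\max(0,-a_j)$ and $\mu_{n+1}\coloneqq0$. We shall prove that \emph{the Poincar\'e lemma holds on $\cM$ in degree $q$ if and only if there is $C>0$ such that}
\begin{equation}\tag{$C_q$}
\mu_q(\lambda)\le C\mu_{q+1}(\lambda)\qquad\text{for every $\lambda\in F'$.}
\end{equation}
The same condition characterizes the Poincar\'e lemma for currents, and global exactness on smooth forms (cf.~Theorem~\ref{teo:main}). As an application, we find the degrees in which the Poincar\'e lemma holds on the \v Silov boundary of every irreducible bounded symmetric domain (cf.~Corollary~\ref{cor:sym}). We also exhibit two quadrics of codimension $2$ in $\C^6$ with the same functions $n_+$ and $n_-$, only one of which satisfies the Poincar\'e lemma in degree $2$ (cf.~Proposition~\ref{prop:ex}).

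The signatures govern the tempered problem instead. Calzi~\cite[Theorem 3.3 and Proposition 5.7]{Calzi} proved a Paley--Wiener--Schwartz theorem for the tempered CR distributions on $\cM$ whose spectrum lies in a compact convex set $K\subseteq F'$, and showed that this spectrum is contained in $\{n_-=0\}$. We shall prove that, for every closed semialgebraic $K$ and every $q$, the tempered cohomology with spectrum in $K$ vanishes in degree $q$ if and only if $K$ does not meet $\{n_-=q\}$ (cf.~Theorem~\ref{teo:temp}).

The main difficulty lies in the sufficiency of $(C_q)$. A locally defined form has no Fourier transform, and one cannot look for a local homotopy formula, since none need exist even when the Poincar\'e lemma holds (cf.~\cite{NR}). We replace the Fourier representation of~\cite{Calzi} with a transform of FBI type (cf.~\cite{BCT}) which turns a closed form into a cocycle for $\db_\zeta+\dd_\lambda$. Its Gaussian factor has strength $\mu_{q+1}(\lambda)$, in place of the usual $\abs\lambda$, so that it does not overwhelm the small eigenvalues. We then apply two weighted Koppelman formulae of the kind introduced by Berndtsson and Andersson~\cite{BA}. The first one gains a factor $\ee^{-c\mu_{q+1}(\lambda)}$, modulo coboundaries. The second one solves the equation on a ball of radius $r$, and loses a factor $\ee^{c'r^2\mu_q(\lambda)}$. Condition $(C_q)$ makes the gain prevail for small $r$. The proof of necessity follows the method of H\"ormander~\cite{Hor60} and~\cite{AFN}. Since the $\mu_j(\lambda)$ determine the topology of the sublevel sets of $\langle\lambda,\Phi\rangle$ in balls, $(C_q)$ is akin to the homological conditions introduced by Treves for tube structures~\cite{Tr76} and for structures of corank one (cf.~\cite{CH}).

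Section~\ref{sec:2} collects the notation and some preliminary facts. In Section~\ref{sec:3} we construct the local representation of closed forms, and in Section~\ref{sec:4} we prove the main theorem. Section~\ref{sec:5} deals with tempered currents, and Section~\ref{sec:6} contains the applications.

\section{The Tangential Cauchy--Riemann Complex}\label{sec:2}

Here we describe $\db_b$ in coordinates, recall an approximation theorem for closed forms, and introduce our notation for the scalar Levi forms.

\subsection{Basic Notation}

Throughout, $n,m\ge1$. We endow $E$ with a scalar product $\langle\,\cdot\,\vert\,\cdot\,\rangle$, linear in the first argument, and denote by $\zeta_1,\dots,\zeta_n$ orthonormal coordinates. We identify $F$ and $F'$ with $\R^m$, and write $a\cdot b$ for the complex \emph{bilinear} extension of the scalar product and $a^2$ for $a\cdot a$. We write $\Phi(\zeta)$ for $\Phi(\zeta,\zeta)$. After rescaling the scalar product of $E$, we may assume that
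\[
\abs{\Phi(\zeta,\zeta')}\le\abs\zeta\abs{\zeta'}
\]
for every $\zeta,\zeta'\in E$.

As in~\cite{PR,Calzi}, we identify $\cM$ with the group $\Nc\coloneqq E\times F$, whose product is
\[
(\zeta,x)(\zeta',x')=(\zeta+\zeta',x+x'+2\Im\Phi(\zeta,\zeta')),
\]
through the mapping $(\zeta,x)\mapsto(\zeta,z)$. From now on, $z$ denotes the function
\[
z\coloneqq x+i\Phi(\zeta)
\]
on $\Nc$. We also set $\rho(\zeta,w)\coloneqq\Im w-\Phi(\zeta)$ for $(\zeta,w)\in E\times F_\C$, and
\[
B_r\coloneqq\{\zeta\in E\colon\abs\zeta<r\},\qquad U_r\coloneqq\{(\zeta,x)\in\Nc\colon\abs\zeta<r,\ \abs x<r^2\}.
\]

\subsection{Closed Forms}

A \emph{$q$-form} (resp.\ a \emph{$q$-current}) on an open subset of $\Nc$ is a sum $\sum_{\abs J=q}f_J\,\dd\overline\zeta_J$ whose coefficients are functions (resp.\ distributions). The tangential Cauchy--Riemann operator is
\[
\db_b f=\sum_{j=1}^n\dd\overline\zeta_j\wedge\overline Z_jf,\qquad
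\overline Z_j\coloneqq\frac{\partial}{\partial\overline\zeta_j}-i\,\frac{\partial\Phi(\zeta)}{\partial\overline\zeta_j}\cdot\nabla_x .
\]
On $\Nc$, the words `closed' and `exact' refer to $\db_b$. The operator $\db_b$ commutes with left translations, and with the pull-back by the dilations $(\zeta,x)\mapsto(s\zeta,s^2x)$, which map $U_r$ onto $U_{sr}$. It annihilates the components of $\zeta$ and $z$. Hence,
\begin{equation}\label{eq:chain}
\db_b[g(\zeta,z)]=(\db_\zeta g)(\zeta,z)
\end{equation}
whenever $g(\zeta,w)$ is a smooth form in the $\dd\overline\zeta_j$ which is holomorphic in $w$. In addition, since the coefficients of $\overline Z_j$ do not depend on $x$,
\begin{equation}\label{eq:fibre}
\db_\zeta\int_Ff\,\dd x=\int_F\db_bf\,\dd x
\end{equation}
if $f$ is smooth and vanishes for $x$ outside a fixed compact set. By the integral of an $n$-form over $\Nc$ we mean the Lebesgue integral of its coefficient. This integral vanishes on $\db_bf$ for every compactly supported $(n-1)$-current $f$.

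The following result is the Baouendi--Treves approximation theorem~\cite{BT}, together with its analogue for forms (cf.~\cite[Chapter II]{Tr92}). We include the short proof which is available in our setting.

\begin{prop}\label{prop:approx}
Every smooth closed $k$-form $f$ on $U_{4s}$ is a limit in $C^\infty(U_s)$ of smooth closed $k$-forms on $\Nc$. If $k\ge1$, these may be taken to be $\db_b$ of smooth forms on $\Nc$.
\end{prop}

\begin{proof}
By dilation, we may assume that $s=1/2$. Take $\chi\in C^\infty_c(F)$, supported in $\{\abs x<3\}$ and equal to $1$ on $\{\abs x\le2\}$, and define
\[
f_j(\zeta,w)\coloneqq(j/\pi)^{m/2}\int_F\chi(x)f(\zeta,x)\,\ee^{-j(w-z)^2}\,\dd x .
\]
We regard $f_j$ as a $(0,k)$-form on the convex set $V\coloneqq B_{1/2}\times\{w\in F_\C\colon\abs w<1/2\}$, which contains the image of $U_{1/2}$. The substitutions $w\mapsto z$ and $\dd\overline w\mapsto\db_b\overline z$ define a continuous restriction map from $V$ to $U_{1/2}$, which intertwines $\db$ and $\db_b$. The restriction of $f_j$ is a Gaussian regularization of $\chi f$ in $x$, so that it tends to $f$.

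By~\eqref{eq:fibre}, $\db f_j$ is obtained by replacing $\chi f$ with $\db_b\chi\wedge f$ in the integral. Since $\Re(w-z)^2=\abs{\Re w-x}^2-\abs{\rho(\zeta,w)}^2\ge1$ for $(\zeta,w)\in V$ and $\abs x\ge2$, we see that $\db f_j\to0$ in $C^\infty(V)$. By Dolbeault's theorem and the open mapping theorem, there are forms $e_j\to0$ in $C^\infty(V)$ such that $\db(f_j-e_j)=0$. If $k=0$, then $f_j-e_j$ is a limit of holomorphic polynomials. If $k\ge1$, then $f_j-e_j=\db u_j$ on $V$, and $u_j$ is a limit in $C^\infty(V)$ of compactly supported forms. The assertion follows by restriction.
\end{proof}

\subsection{The Scalar Levi Forms}

For $\lambda\in F'$, let $A_\lambda$ be the self-adjoint endomorphism of $E$ such that
\[
\lambda\cdot\Phi(\zeta,\zeta')=\langle A_\lambda\zeta\vert\zeta'\rangle ,
\]
and let $a_1(\lambda)\le\dots\le a_n(\lambda)$ be its eigenvalues.

\begin{deff}
We set $\mu_j\coloneqq\max(0,-a_j)$ for $j=1,\dots,n$, and $\mu_{n+1}\coloneqq0$. Given $q\in\{1,\dots,n\}$, we say that $\Nc$ satisfies $(C_q)$ if $\mu_q\le C\mu_{q+1}$ on $F'$ for some $C>0$.
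\end{deff}

Since $\norm{A_\lambda}\le\abs\lambda$, the min-max principle shows that the $\mu_j$ are $1$-Lipschitz. They are positively homogeneous of degree $1$, and a change of scalar product on $E$ alters them by bounded factors. Thus, $(C_q)$ does not depend on the scalar product.

\begin{oss}
Condition $Y(q)$ says that $\mu_{q+1}>0$ on the compact set $\{\abs\lambda=1,\ a_q(\lambda)\le0\}$, so that it implies $(C_q)$. In turn, $(C_q)$ implies that $n_-(\lambda)\neq q$ for every $\lambda$. Neither implication can be reversed (cf.~Section~\ref{sec:6}).
\end{oss}

We call a family $(H_\lambda)_{\lambda\in F'}$ of self-adjoint endomorphisms of $E$ \emph{moderate} if it is smooth in $\lambda$ and each of its derivatives grows at most polynomially. We fix a smooth function $h\ge0$ on $\R$ such that $h(s)=0$ for $s\le0$ and $h(s)=s$ for $s\ge1$, and we identify scalars with multiples of the identity.

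\begin{lem}\label{lem:h}
If $(H_\lambda)$ is moderate, then so is $(h(H_\lambda))$. In addition, $h(H_\lambda)\ge H_\lambda-1$, and $\rk h(H_\lambda)$ is at most the number of strictly positive eigenvalues of $H_\lambda$.
\end{lem}

\begin{proof}
Only the first assertion needs a proof. Take $\theta\in C^\infty_c(\R)$ equal to $1$ on $[-1,1]$, and set $h_R\coloneqq h\,\theta(\,\cdot\,/R)$ for $R\ge1$. Then, $h(H)=\frac1{2\pi}\int_\R\widehat{h_R}(t)\ee^{itH}\,\dd t$ for self-adjoint $H$ with $\norm H<R$. By Duhamel's formula, the $k$-th differential of $H\mapsto\ee^{itH}$ on the space of self-adjoint endomorphisms has norm at most $\abs t^k$. Since $\int_\R\abs t^k\abs{\widehat{h_R}(t)}\,\dd t$ grows at most polynomially in $R$, the chain rule concludes the proof.
\end{proof}

\section{A Local Paley--Wiener Representation of Closed Forms}\label{sec:3}

This section provides a substitute for the partial Fourier transform of a closed form which is only defined near the origin.

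Fix $q\in\{1,\dots,n\}$. Take a non-negative $\psi\in C_c^\infty(F')$, with integral $1$ and supported in the unit ball, and define $\kappa\coloneqq1+\mu_{q+1}*\psi$. Since $\mu_{q+1}$ is $1$-Lipschitz, the derivatives of $\kappa$ of positive order are bounded, and
\begin{equation}\label{eq:kappa}
\mu_{q+1}(\lambda)\le\kappa(\lambda)\le\mu_{q+1}(\lambda)+2\le\abs\lambda+2 .
\end{equation}
We denote by $W$ the open unit ball of $F_\C$.

\begin{deff}
Take $r\in(0,1]$, $\alpha\ge0$, and $\beta\in\R$. We denote by $\Ac^k(r,\alpha,\beta)$ the space of forms of total degree $k$ in $\dd\overline\zeta_1,\dots,\dd\overline\zeta_n,\dd\lambda_1,\dots,\dd\lambda_m$ whose coefficients $g(\zeta,w,\lambda)$ are smooth on $B_r\times W\times F'$, are holomorphic in $w$, and satisfy
\[
\abs{\partial^\gamma g(\zeta,w,\lambda)}\le\frac{C_{\gamma,N}}{(1+\abs\lambda)^N}\exp\Big(-\lambda\cdot\rho(\zeta,w)+\big(\alpha\abs{\rho(\zeta,w)}^2-\beta\big)\kappa(\lambda)\Big)
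\]
for every $N$ and every partial derivative $\partial^\gamma$ in all the variables.

We set $\delta\coloneqq\db_\zeta+\dd_\lambda$. If $\beta\ge0$ and $G\in\Ac^{k+m}(r,\alpha,\beta)$, we denote by $g\wedge\dd\lambda_1\wedge\dots\wedge\dd\lambda_m$ the part of $G$ of degree $m$ in $\dd\lambda$, and define
\[
(\Ic G)(\zeta,x)\coloneqq\int_{F'}g(\zeta,z,\lambda)\,\dd\lambda
\]
for $(\zeta,x)\in U_{\min(r,1/2)}$.
\end{deff}

Since $\rho(\zeta,z)=0$, the integrand decays rapidly in $\lambda$ with all its derivatives. Hence, $\Ic G$ is a smooth $k$-form and $\Ic\,\dd_\lambda=0$. By~\eqref{eq:chain},
\begin{equation}\label{eq:I}
\Ic\delta=\db_b\Ic .
\end{equation}

\begin{prop}\label{prop:rep}
Set $\eps\coloneqq1/40$, and let $f$ be a smooth closed $q$-form on $U_2$. Then, there are $G'\in\Ac^{q+m}(1,\eps,0)$ and $G''\in\Ac^{q+m}(1,\eps,\eps)$ such that the following hold:
\begin{enumerate}
\item[\textnormal{(1)}] $G'$ has degree $q$ in $\dd\overline\zeta$;
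\item[\textnormal{(2)}] $\delta(G'+G'')=0$;
\item[\textnormal{(3)}] $\Ic(G'+G'')=f$ on $U_{1/2}$.
\end{enumerate}
\end{prop}

\begin{proof}
\textsc{Step I.} We first construct $G'$ and $G''$. We work with forms in $\dd\overline\zeta$, $\dd\lambda$, and $\dd t$ whose coefficients depend on $(\zeta,x)\in B_1\times F$, $w\in W$, $\lambda\in F'$, and $t\ge0$. Set $D\coloneqq\db_b+\dd_\lambda$, and
\begin{gather*}
P\coloneqq i\lambda-\eps\kappa(\lambda)(w-z)+tx,\\
\omega\coloneqq\frac{\ee^{(w-z)\cdot P}}{(2\pi i)^m}\bigwedge_{l=1}^m(D+\dd_t)P_l=\omega'_t+\dd t\wedge\omega''_t ,
\end{gather*}
where $\omega'_t$ and $\omega''_t$ do not contain $\dd t$. Since $D+\dd_t$ annihilates $w-z$, it maps the exponential to a linear combination of the $(D+\dd_t)P_l$. Therefore, $(D+\dd_t)\omega=0$, that is,
\[
D\omega'_t=0\qquad\text{and}\qquad\partial_t\omega'_t=D\omega''_t .
\]
Setting $\Psi\coloneqq i\lambda\cdot(w-z)-\eps\kappa(\lambda)(w-z)^2$, we have
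\[
\omega'_0=(2\pi)^{-m}\ee^\Psi\big(1+i\eps(w-z)\cdot\nabla\kappa\big)\,\dd\lambda_1\wedge\dots\wedge\dd\lambda_m .
\]
The coefficients of $\omega$ are products of $\ee^{\Psi+tx\cdot(w-z)}$ with polynomials in $t,\zeta,\overline\zeta,x,w,\nabla\kappa$, and $\Re(x\cdot(w-z))\le-\abs x(\abs x-1)$. For $\abs x>1$ we may therefore define
\[
\eta\coloneqq\int_0^\infty\omega''_t\,\dd t,\qquad\text{so that}\qquad D\eta=-\omega'_0 .
\]
The coefficients of $\eta$ are products of $\ee^\Psi$ with polynomials in $(x\cdot(w-z))^{-1}$, $\zeta$, $\overline\zeta$, $x$, $w$, $\nabla\kappa$.

Take $\chi$ as in the proof of Proposition~\ref{prop:approx}, so that $\db_b\chi$ is supported in $\{2\le\abs x\le3\}$, and define
\[
G'\coloneqq\int_Ff\wedge\chi\,\omega'_0\,\dd x,\qquad G''\coloneqq-\int_Ff\wedge\db_b\chi\wedge\eta\,\dd x .
\]
Both forms are holomorphic in $w$, and (1) holds. Since $Df=0$ and
\[
D(\chi\omega'_0-\db_b\chi\wedge\eta)=\db_b\chi\wedge(\omega'_0+D\eta)=0,
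\]
assertion (2) follows from~\eqref{eq:fibre}.

\textsc{Step II.} We now prove the estimates. Every derivative of a coefficient of $G'$ or $G''$ has the form $\int_Fp\,\ee^\Psi\,\dd x$, where $p$ is supported in $\{\abs x\le3\}$ and all its $x$-derivatives are $O((1+\abs\lambda)^k)$ for one and the same $k$. In the case of $G''$, the function $p$ is supported in $\{\abs x\ge2\}$, where $\abs{\Re w-x}\ge1$. Moreover,
\[
\Re\Psi=-\lambda\cdot\rho(\zeta,w)+\eps\kappa(\lambda)\big(\abs{\rho(\zeta,w)}^2-\abs{\Re w-x}^2\big).
\]
This gives the required exponential factors, and it remains to obtain rapid decay for $\abs\lambda\ge2$. In this region $\kappa(\lambda)\le2\abs\lambda$, while $\abs{w-z}\le5$ on the support of $p$. Hence, $\nabla_x\Psi=-i\lambda+2\eps\kappa(\lambda)(w-z)$ satisfies $\abs{\lambda\cdot\nabla_x\Psi}\ge\abs\lambda^2/2$. The vector field $(\lambda\cdot\nabla_x\Psi)^{-1}\lambda\cdot\nabla_x$ fixes $\ee^\Psi$, and its coefficients are $O(\abs\lambda^{-1})$ with all their $x$-derivatives. Repeated integration by parts then gains any power of $\abs\lambda^{-1}$ without enlarging the support of $p$.

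\textsc{Step III.} Finally, we prove (3). Since $\eta$ has degree $m-1$, we have $\Ic G''=0$. For $(\zeta,y)\in U_{1/2}$,
\[
(\Ic G')(\zeta,y)=\frac1{(2\pi)^m}\int_{F'}\int_F\chi(x)f(\zeta,x)\,k_\eps(y-x,\lambda)\,\dd x\,\dd\lambda,
\]
where $k_s(u,\lambda)\coloneqq\ee^{i\lambda\cdot u-s\kappa(\lambda)\abs u^2}(1+is\,u\cdot\nabla\kappa(\lambda))$. Direct differentiation gives
\[
\partial_sk_s(u,\lambda)=\operatorname{div}_\lambda\big(i\kappa(\lambda)\,u\,\ee^{i\lambda\cdot u-s\kappa(\lambda)\abs u^2}\big).
\]
The integration by parts of \textsc{Step II} applies with any $s\in[0,\eps]$ in place of $\eps$, uniformly in $s$. We may therefore differentiate under the integral sign, and the divergence integrates to $0$. Thus, $k_\eps$ may be replaced by $k_0$, and (3) follows from the Fourier inversion formula.
\end{proof}

\section{The Poincar\'e Lemma}\label{sec:4}

We now come to our main result.

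\begin{teo}\label{teo:main}
Take $q\in\{1,\dots,n\}$. Then, the following conditions are equivalent:
\begin{enumerate}
\item[\textnormal{(1)}] $\Nc$ satisfies $(C_q)$;
\item[\textnormal{(2)}] every smooth closed $q$-form defined near a point of $\Nc$ equals $\db_bu$ near that point, for some smooth form $u$;
\item[\textnormal{(3)}] every closed $q$-current defined near a point of $\Nc$ equals $\db_bu$ near that point, for some current $u$;
\item[\textnormal{(4)}] every smooth closed $q$-form on $\Nc$ equals $\db_bu$ for some smooth form $u$ on $\Nc$;
\item[\textnormal{(5)}] every smooth closed $q$-form on $\Nc$ equals $\db_bu$ near the origin, for some current $u$.
\end{enumerate}
If these conditions fail, then the cohomology spaces corresponding to \textnormal{(2)}, \textnormal{(3)}, and \textnormal{(4)} are infinite-dimensional.
\end{teo}

The proof rests on the following weighted Koppelman formula, in which $\lambda$ is treated as a variable rather than as a parameter. We shall apply it twice.

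\begin{lem}\label{lem:K}
Take $r\in(0,1]$, $b\in\R$, and a moderate family $(H_\lambda)$ such that $H_\lambda\ge b\kappa(\lambda)-C_0$ for some constant $C_0$ and every $\lambda\in F'$. Then, there are linear integral operators $S$ and $T$, depending only on $r$ and $(H_\lambda)$, such that the following hold for every $G\in\Ac^k(r,\alpha,\beta)$:
\begin{enumerate}
\item[\textnormal{(1)}] $SG\in\Ac^k(r/2,2\alpha,\beta')$ and $TG\in\Ac^{k-1}(r/2,2\alpha,\beta')$, where
\[
\beta'\coloneqq\beta-4r^2\max(0,8\alpha-b);
\]
\item[\textnormal{(2)}] if $\delta G=0$, then $G=SG+\delta TG$ for $\zeta\in B_{r/2}$;
\item[\textnormal{(3)}] at each $\lambda$, the degree of $SG$ in $\dd\overline\zeta$ is at most $\rk(A_\lambda-H_\lambda)$;
\item[\textnormal{(4)}] if $b\ge8\alpha$, if $G$ has degree $q$ in $\dd\overline\zeta$, and if $\rk(A_\lambda+H_\lambda)<n-q$ for every $\lambda$ in an open set $O$, then for $\lambda\in O$ the form $SG$ satisfies the estimates which define $\Ac^k(r/2,2\alpha,\beta+(b-8\alpha)r^2/16)$.
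\end{enumerate}
\end{lem}

\begin{proof}
\textsc{Step I.} We first define the kernel. Take a smooth function $\sigma\ge0$ on $B_r$ which vanishes on $B_{3r/4}$ and equals $(r^2-\abs{\,\cdot\,}^2)^{-1}$ near $\partial B_r$. For $\zeta\in B_{r/2}$, $\zeta'\in B_r$, and $t\ge0$, set $v\coloneqq\zeta-\zeta'$ and
\[
Q_t\coloneqq(A_\lambda-H_\lambda)\zeta+(A_\lambda+H_\lambda)\zeta'+\sigma(\zeta')\zeta'-tv .
\]
Then, $\langle v\vert Q_t\rangle=\langle v\vert Q_0\rangle-t\abs v^2$. Since $\Re\langle v\vert\zeta'\rangle\le-r^2/8$ where $\sigma(\zeta')\neq0$,
\begin{equation}\label{eq:phase}
\Re\langle v\vert Q_0\rangle\le\lambda\cdot\Phi(\zeta)-\lambda\cdot\Phi(\zeta')-\langle H_\lambda v\vert v\rangle-r^2\sigma(\zeta')/8 .
\end{equation}
In this proof, $D$ denotes $\db_\zeta+\db_{\zeta'}+\dd_\lambda$. Define
\[
\Omega\coloneqq\frac{\ee^{\langle v\vert Q_t\rangle}}{\pi^n}\bigwedge_{j=1}^n(D+\dd_t)\overline{Q_{t,j}}=\Omega'_t+\dd t\wedge\Omega''_t .
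\]
Since $\langle v\vert Q_t\rangle=\sum_jv_j\overline{Q_{t,j}}$ and $Dv_j=0$, we have $(D+\dd_t)\Omega=0$. In particular, $\partial_t\Omega'_t=D\Omega''_t$.

If $\Xi$ is a form whose part of degree $n$ in $\dd\overline{\zeta'}$ is $\dd\overline{\zeta'_1}\wedge\dots\wedge\dd\overline{\zeta'_n}\wedge\Xi_0$, we denote by $\int\Xi$ the Lebesgue integral of $\Xi_0$ over $\zeta'\in B_r$. We write $G(\zeta')$ for the form $G$ with $\zeta'$ and $\dd\overline{\zeta'}$ in place of $\zeta$ and $\dd\overline\zeta$, and set
\[
S_tG\coloneqq\int\Omega'_t\wedge G(\zeta'),\qquad T_tG\coloneqq(-1)^n\int\Omega''_t\wedge G(\zeta'),
\]
and
\[
S\coloneqq S_0,\qquad T\coloneqq\int_0^\infty T_t\,\dd t .
\]
Each derivative of $\sigma$ is bounded by a multiple of a power of $1+\sigma$. Hence, the last term in~\eqref{eq:phase} shows that the integrands, extended by $0$ for $\abs{\zeta'}\ge r$, are smooth.

\textsc{Step II.} Let us prove (1). We use $v$ as the variable of integration. The coefficients of the integrand of $T_tG$ are finite sums of terms
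\[
t^l\,\overline{v_j}\,\ee^{-t\abs v^2}\,\ee^{\langle v\vert Q_0\rangle}\,p(\zeta,v,\lambda)\,g(\zeta-v,w,\lambda),\qquad l\le n-1,
\]
where $g$ is a coefficient of $G$, and each derivative of $p$ is bounded by a multiple of a power of $1+\abs\lambda+\sigma(\zeta-v)$. The derivatives of $\langle v\vert Q_0\rangle$ satisfy bounds of the same kind. The integrand of $SG$ has the same structure, without the factor $t^l\overline{v_j}\ee^{-t\abs v^2}$. This factor is not affected by differentiation in $(\zeta,w,\lambda)$, and
\[
\int_0^\infty t^l\abs v\,\ee^{-t\abs v^2}\,\dd t=l!\,\abs v^{-2l-1}
\]
is locally integrable on $E$.

Next, $\abs{\Phi(\zeta)-\Phi(\zeta')}\le2\abs v$, so that $\abs{\rho(\zeta',w)}^2\le2\abs{\rho(\zeta,w)}^2+8\abs v^2$. By~\eqref{eq:phase}, every derivative of $\ee^{\langle v\vert Q_0\rangle}p\,g$ is therefore bounded, for every $N$, by a multiple of
\begin{equation}\label{eq:bound}
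(1+\abs\lambda)^{-N}\exp\Big(-\lambda\cdot\rho(\zeta,w)+\big(2\alpha\abs{\rho(\zeta,w)}^2-\beta+(8\alpha-b)\abs v^2\big)\kappa(\lambda)\Big).
\end{equation}
Since $\abs v\le2r$ and the kernels do not depend on $w$, this proves (1). It also shows that the integral in $t$ which defines $TG$ converges in $C^\infty$.

\textsc{Step III.} Let us prove (2). For smooth $\Xi$ with compact support in $\zeta'$, one has $\int D\Xi=(-1)^n\delta\int\Xi$. If $\delta G=0$, then $D[G(\zeta')]=0$, so that
\[
\partial_tS_tG=\int D\big(\Omega''_t\wedge G(\zeta')\big)=\delta T_tG .
\]
It thus suffices to show that $S_tG\to G$ pointwise as $t\to\infty$. The form $\ee^{t\abs v^2}\Omega'_t$ is a polynomial of degree $n$ in $t$, with leading coefficient $\pi^{-n}\ee^{\langle v\vert Q_0\rangle}\bigwedge_j(\dd\overline{\zeta'_j}-\dd\overline\zeta_j)$. Since $(t/\pi)^n\ee^{-t\abs v^2}$ is an approximate identity, only this coefficient contributes to the limit. In its exterior product with $G(\zeta')$, each $\dd\overline{\zeta'_j}$ occurring in $G(\zeta')$ may be replaced by $\dd\overline\zeta_j$. Hence, the limit is $G$.

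\textsc{Step IV.} The $n$ forms $\db_\zeta\overline{Q_{0,j}}$ span a space of dimension $\rk(A_\lambda-H_\lambda)$, and $G(\zeta')$ does not contain $\dd\overline\zeta$. This proves (3).

Similarly, for $\zeta'\in B_{3r/4}$ the forms $\db_{\zeta'}\overline{Q_{0,j}}$ span a space of dimension $\rk(A_\lambda+H_\lambda)$. Under the assumptions of (4), the form $\Omega'_0\wedge G(\zeta')$ then has degree less than $n$ in $\dd\overline{\zeta'}$ on the open set where $\zeta'\in B_{3r/4}$ and $\lambda\in O$. For $\lambda\in O$, only the region $\abs v\ge r/4$ thus contributes to $SG$ and to its derivatives, and (4) follows from~\eqref{eq:bound}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:main}]
Each of (2), (3), and (4) implies (5). By left invariance, it is enough to consider the origin in (2) and (3).

\medskip

(1) $\implies$ (2). Take $C>0$ such that $\mu_q\le C\mu_{q+1}$. We shall find $r\in(0,1/2]$ such that
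\begin{equation}\label{eq:semi}
\text{every smooth closed $q$-form on $U_2$ is $\db_b$ of a smooth form on $U_{r/2}$.}
\end{equation}
By dilation, this implies (2). Let $f$ be such a form, take $\eps$, $G'$, and $G''$ as in Proposition~\ref{prop:rep}, and set $G\coloneqq G'+G''$.

We first apply Lemma~\ref{lem:K} on $B_1$, with
\[
H_\lambda\coloneqq-A_\lambda+h(A_\lambda+\kappa(\lambda)-2),
\]
and denote the resulting operators by $S^{(1)}$ and $T^{(1)}$. By Lemma~\ref{lem:h}, this family is moderate and $H_\lambda\ge\kappa(\lambda)-3$, so that we may take $b=1>8\eps$. Hence,
\[
T^{(1)}G\in\Ac^{q+m-1}(1/2,2\eps,0),\qquad S^{(1)}G''\in\Ac^{q+m}(1/2,2\eps,\eps),
\]
and $S^{(1)}G'\in\Ac^{q+m}(1/2,2\eps,0)$. Consider the open set $O\coloneqq\{\mu_{q+1}>0\}$, which is empty if $q=n$. For $\lambda\in O$, \eqref{eq:kappa} gives $a_{q+1}(\lambda)+\kappa(\lambda)-2\le0$, so that $\rk(A_\lambda+H_\lambda)\le n-q-1$. Since $(1-8\eps)/16\ge\eps$, assertion (4) of Lemma~\ref{lem:K} shows that $S^{(1)}G'$ satisfies the estimates of $\Ac^{q+m}(1/2,2\eps,\eps)$ for $\lambda\in O$. It also satisfies them for $\lambda\notin O$, since $\kappa\le2$ there. Therefore,
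\[
R\coloneqq S^{(1)}G=G-\delta T^{(1)}G\in\Ac^{q+m}(1/2,2\eps,\eps),\qquad\delta R=0 .
\]

Next, choose $r\in(0,1/2]$ so that $4r^2(16\eps+C)\le\eps$. We apply Lemma~\ref{lem:K} to $R$ on $B_r$, now with
\[
H_\lambda\coloneqq A_\lambda+h(-A_\lambda-C\kappa(\lambda)),
\]
and denote the resulting operators by $S^{(2)}$ and $T^{(2)}$. Here, $H_\lambda\ge-C\kappa(\lambda)-1$, so that we may take $b=-C$. By the choice of $r$,
\[
T^{(2)}R\in\Ac^{q+m-1}(r/2,4\eps,0).
\]
Since $-a_q\le\mu_q\le C\mu_{q+1}\le C\kappa$, Lemma~\ref{lem:h} shows that $\rk(A_\lambda-H_\lambda)\le q-1$ for every $\lambda$. Thus, $S^{(2)}R$ has degree at most $q-1$ in $\dd\overline\zeta$ and at most $m$ in $\dd\lambda$. Its total degree is $q+m$, so that it vanishes. Consequently, $G=\delta(T^{(1)}G+T^{(2)}R)$ for $\zeta\in B_{r/2}$, and~\eqref{eq:I} gives
\[
f=\Ic G=\db_b\,\Ic(T^{(1)}G+T^{(2)}R)
\]
on $U_{r/2}$. This proves~\eqref{eq:semi}.

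\medskip

(1) $\implies$ (3). By the open mapping theorem, there are $k$ and $C'$ such that the solution $u$ in~\eqref{eq:semi} may be chosen with $\sup_{U_{r/4}}\abs u\le C'\norm f_{C^k(U_2)}$. Convolution on the left commutes with $\db_b$. By regularization and weak-$*$ compactness, every closed $q$-form of class $C^k$ on $U_3$ is therefore $\db_b$ of a bounded form on $U_{r/4}$.

Now, let $f$ be a closed $q$-current near the origin. By dilation, we may assume that it is defined and of finite order on $U_4$. Let $\Delta$ be the sum of the squares of a basis of right-invariant vector fields, so that $\Delta$ is elliptic and commutes with $\db_b$. Given $k'$, we may cut off a parametrix of a high power $\Delta^l$ to write the Dirac measure at the origin as $\Delta^l\psi_1+\psi_2$, where $\psi_1,\psi_2\in C^{k'}_c(\Nc)$ have arbitrarily small support. If $k'$ is large, then the $\psi_j*f$ are closed forms of class $C^k$ on $U_3$, so that $\psi_j*f=\db_bu_j$ on $U_{r/4}$ for some bounded $u_j$. Hence, $f=\db_b(\Delta^lu_1+u_2)$ on $U_{r/4}$.

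\medskip

(1) $\implies$ (4). Let $f$ be a smooth closed $q$-form on $\Nc$. By~\eqref{eq:semi} and dilation, for every $j\ge0$ there is a smooth $u_j$ such that $\db_bu_j=f$ on $U_{4^j}$. Then, $u_{j+1}-u_j$ is closed on $U_{4^j}$. By Proposition~\ref{prop:approx}, we may inductively subtract from $u_{j+1}$ a smooth closed form on $\Nc$ in such a way that $\norm{u_{j+1}-u_j}_{C^j(U_{4^{j-2}})}\le2^{-j}$. The $u_j$ then converge in $C^\infty$ on compact sets to a solution on $\Nc$.

\medskip

(5) $\implies$ (1). Assume that $(C_q)$ fails. Then, there are $\lambda_k\in F'$, $k\ge1$, such that $\tau_k\coloneqq\mu_q(\lambda_k)>k\mu_{q+1}(\lambda_k)$. Replacing $\lambda_k$ with a large positive multiple, we may assume that $\abs{\lambda_k}\ge4$ and $\tau_k\ge k\log\abs{\lambda_k}$. Thus, $\tau_k\to\infty$, $\tau_k\le\abs{\lambda_k}$, and
\begin{equation}\label{eq:o}
\mu_{q+1}(\lambda_k)+\log\abs{\lambda_k}=o(\tau_k).
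\end{equation}
For each $k$, choose orthonormal coordinates in which $\lambda_k\cdot\Phi(\zeta)=\sum_ja_j(\lambda_k)\abs{\zeta_j}^2$, and write $\zeta=(\zeta',\zeta'')\in\C^q\times\C^{n-q}$. Fix a smooth $\theta\ge0$ on $\C^{n-q}$, with integral $1$ and supported in the unit ball (take $\theta=1$ if $q=n$). Define
\begin{align}
f_k&\coloneqq\exp\Big(i\lambda_k\cdot z+2\sum_{j\le q}a_j(\lambda_k)\abs{\zeta_j}^2\Big)\,\dd\overline\zeta_1\wedge\dots\wedge\dd\overline\zeta_q,\label{eq:fk}\\
g_k&\coloneqq\exp(-i\lambda_k\cdot z-\tau_kz^2)\,\theta(\abs{\lambda_k}\zeta'')\,\dd\overline\zeta_{q+1}\wedge\dots\wedge\dd\overline\zeta_n .\notag
\end{align}
Both forms are closed, by~\eqref{eq:chain}. Since $\abs{f_k}\le\ee^{\mu_{q+1}(\lambda_k)\abs\zeta^2}$, it follows from~\eqref{eq:o} that
\begin{equation}\label{eq:nu}
\nu(f_k)\le\ee^{o(\tau_k)}
\end{equation}
for every continuous semi-norm $\nu$ on the Fr\'echet space $X$ of smooth closed $q$-forms on $\Nc$.

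On the support of $g_k$ we have $\abs{\zeta''}\le\abs{\lambda_k}^{-1}$, so that $\lambda_k\cdot\Phi(\zeta)\le1-\tau_k\abs\zeta^2$. In addition, $\Re z^2\ge\abs x^2-\abs\zeta^2/4$ for $\zeta\in B_{1/2}$. Hence, on $U_{1/2}$, the derivatives of $g_k$ of order $N$ are bounded by a multiple of
\begin{equation}\label{eq:g}
\abs{\lambda_k}^N\ee^{-\tau_k(\abs\zeta^2+\abs x^2)/2}.
\end{equation}
Fix $\chi\in C_c^\infty(U_{1/2})$ equal to $1$ near the origin, and define $\ell_k(f)\coloneqq\int_\Nc\chi f\wedge g_k$ for $f\in X$. Then,
\[
\ell_k(f_k)=\int_\Nc\chi\exp\Big(2\sum_{j\le q}a_j(\lambda_k)\abs{\zeta_j}^2-\tau_kz^2\Big)\theta(\abs{\lambda_k}\zeta'')\,\dd\zeta\,\dd x .
\]
On $B_{1/2}\times F$, the function which multiplies $\chi$ is also $O(\ee^{-\tau_k(\abs\zeta^2+\abs x^2)/2})$. We may therefore replace $\chi$ with the characteristic function of $B_{1/2}\times F$, with an error $O(\ee^{-c\tau_k})$ for some $c>0$. Now, $\int_F\ee^{-\tau_kz^2}\,\dd x=(\pi/\tau_k)^{m/2}$ for every $\zeta$. The remaining integrand is non-negative, and the region $\abs{\zeta'}\le\abs{\lambda_k}^{-1}$ contributes at least a fixed positive multiple of $\abs{\lambda_k}^{-2n}$. By~\eqref{eq:o},
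\begin{equation}\label{eq:lower}
\abs{\ell_k(f_k)}\ge\ee^{-o(\tau_k)}
\end{equation}
for $k\to\infty$.

Suppose that (5) holds, and take $f\in X$. Then, $f=\db_bu$ on some open neighbourhood $V\subseteq U_{1/2}$ of the origin. If $\chi'\in C_c^\infty(V)$ equals $1$ near the origin, then
\[
\ell_k(f)=\int_\Nc(\chi-\chi')f\wedge g_k-\int_\Nc\db_b\chi'\wedge u\wedge g_k .
\]
Both terms involve only finitely many derivatives of $g_k$, on a compact set which does not contain the origin. By~\eqref{eq:o} and~\eqref{eq:g}, $\ell_k(f)=O(\ee^{-c_f\tau_k})$ for some $c_f>0$. Thus, $X$ is the union of the closed, convex, balanced sets
\[
\{f\in X\colon\abs{\ell_k(f)}\le j\,\ee^{-\tau_k/j}\text{ for every $k$}\},\qquad j\ge1 .
\]
By Baire's theorem, one of them is a neighbourhood of $0$. Hence, there are $j$ and a continuous semi-norm $\nu$ such that $\abs{\ell_k(f)}\le\nu(f)\ee^{-\tau_k/j}$ for every $f\in X$ and every $k$. Taking $f=f_k$, we contradict~\eqref{eq:nu} and~\eqref{eq:lower}.

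\medskip

To prove the last assertion, observe that $\partial_{x_1}$ and multiplication by $z_1$ commute with $\db_b$. They therefore act on each of the three cohomology spaces, and their commutator is the identity. Taking traces, we see that this is impossible on a non-zero space of finite dimension.
\end{proof}

\section{Tempered Currents with Prescribed Spectrum}\label{sec:5}

We now turn to the complex formed by the tempered currents whose partial Fourier transform has a given support.

\begin{deff}
Let $K$ be a closed subset of $F'$. We denote by $H^q_K(\Nc)$ the cohomology in degree $q$ of $\db_b$ on the currents whose coefficients belong to $\Sc'(\Nc)$ and have Fourier transform in $x$ supported in $E\times K$.
\end{deff}

If $K$ is compact, then $H^0_K(\Nc)$ is the space $\widetilde{\mathcal O}_K(\Nc)$ of~\cite{Calzi}. For $K=F'$ we obtain the cohomology of all tempered currents.

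\begin{teo}\label{teo:temp}
Let $K$ be a closed semialgebraic subset of $F'$, and take $q\in\{0,\dots,n\}$. Then, $H^q_K(\Nc)=\{0\}$ if and only if $n_-(\lambda)\neq q$ for every $\lambda\in K$.
\end{teo}

We first treat a model case.

\begin{lem}\label{lem:model}
Take $d\ge0$ and $c_1,\dots,c_n\in\{-1,0,1\}$, and set $L_j\coloneqq\partial/\partial\overline\zeta_j+c_j\zeta_j$. Then, the complex defined by $\sum_j\dd\overline\zeta_j\wedge L_j$ on the forms with coefficients in $\Sc'(\C^n\times\R^d)$ is exact in every degree other than the number of $j$ such that $c_j=-1$.
\end{lem}

\begin{proof}
We argue by induction on $n$, for all $d$ at once, the case $n=0$ being trivial. Our complex is the Koszul complex of the commuting operators $L_j$. If $L_n$ is onto, its cohomology is that of the Koszul complex of $L_1,\dots,L_{n-1}$ on $\ker L_n$. If $L_n$ is one-to-one, it is that of the same complex on $\operatorname{coker}L_n$, with the degrees raised by $1$.

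If $c_n=0$, then $L_n$ is onto by the division theorem~\cite{Hor58}. Taking Fourier transforms, we see that its kernel consists of the polynomials in $\zeta_n$ with coefficients in $\Sc'(\C^{n-1}\times\R^d)$, and is thus a direct sum of copies of this space.

If $c_n=\pm1$, write $\zeta_n=s+it$ and take the Fourier transform in $t$, with dual variable $\xi$. Then, $L_n$ becomes $\frac12\partial_s\mp\partial_\xi\pm(s\mp\xi/2)$, that is, $\partial_y\pm y$ in the coordinates $y\coloneqq s\mp\xi/2$ and $y'\coloneqq s\pm\xi/2$. Expansion in Hermite functions of $y$ shows that $\partial_y+y$ is onto and that $\partial_y-y$ is one-to-one. It also shows that the coefficient of $\ee^{-y^2/2}$ identifies the kernel of the former, and the cokernel of the latter, with $\Sc'(\C^{n-1}\times\R^{d+1})$.

All these identifications commute with $L_1,\dots,L_{n-1}$, so that the inductive assumption applies.
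\end{proof}

We shall use the following facts on Schwartz spaces on Nash (that is, smooth semialgebraic) manifolds, for which we refer to~\cite[Section 1.5]{AG}. These spaces and their duals are preserved by Nash diffeomorphisms and by multiplication by Nash functions. If $V\subseteq\R^N$ is open and semialgebraic, then $\Sc(V)$ is the space of the elements of $\Sc(\R^N)$ which vanish to infinite order off $V$, so that the restriction map $\Sc'(\R^N)\to\Sc'(V)$ is onto. If $Z$ is a closed Nash submanifold of $V$, then the elements of $\Sc'(V)$ supported in $Z$ are filtered by their transversal order, and the $l$-th quotient is the space of tempered sections over $Z$ of the $l$-th symmetric power of the normal bundle.\footnote{We trivialize the density bundles by means of the Euclidean metric. The filtration is exhaustive, since tempered distributions have finite order.}

\begin{proof}[Proof of Theorem~\ref{teo:temp}]
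\textsc{Step I.} Assume that $n_-\neq q$ on $K$. The Fourier transform in $x$ turns $\db_b$ into
\[
\widehat D\coloneqq\db_\zeta+\db_\zeta\langle A_\lambda\zeta\vert\zeta\rangle\wedge{},
\]
which involves no differentiation in $\lambda$. By semialgebraic choice, there is a semialgebraic family of linear isomorphisms $M_\lambda\colon\C^n\to E$ such that
\[
\langle A_\lambda M_\lambda\zeta\vert M_\lambda\zeta\rangle=\sum_jc_j(\lambda)\abs{\zeta_j}^2,\qquad c_j(\lambda)\in\{-1,0,1\}.
\]
Take a finite Nash stratification of $K$, satisfying the frontier condition, such that each stratum is Nash diffeomorphic to some $\R^d$, and such that on each stratum $M_\lambda$ is Nash and the $c_j$ are constant (cf.~\cite[Sections 2.9 and 9.1]{BCR}). We argue by induction on the number of strata, the case $K=\emptyset$ being trivial.

Let $Y$ be a stratum of maximal dimension, so that $K'\coloneqq K\setminus Y$ is closed. By the above facts, the quotient of the complex associated with $K$ by that associated with $K'$ is the complex of tempered currents on $E\times(F'\setminus K')$ which are supported in $E\times Y$. Since $H^q_{K'}(\Nc)=\{0\}$ by induction, it suffices to show that this quotient is exact in degree $q$.

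The operator $\widehat D$ preserves the filtration by transversal order, so that it is enough to consider the successive quotients. On these, multiplication by a polynomial acts through its restriction to $E\times Y$. The symmetric powers of the normal bundle of $Y$ are direct summands of trivial Nash bundles, and the corresponding projectors commute with $\widehat D$, since they only depend on $\lambda$. Hence, each quotient is a direct summand of a finite sum of copies of the complex defined by $\widehat D$ on $\Sc'(E\times Y)$. The pull-back by $M_\lambda$ and a Nash diffeomorphism $Y\cong\R^d$ identify the latter with the complex of Lemma~\ref{lem:model}. It is exact in degree $q$, since $n_-\neq q$ on $Y$.

\textsc{Step II.} Assume that $n_-(\lambda_0)=q$ for some $\lambda_0\in K$. Choose coordinates $(\zeta',\zeta'')$ and $\theta$ as in the proof of Theorem~\ref{teo:main}, and define $f$ by~\eqref{eq:fk}, with $\lambda_0$ in place of $\lambda_k$. Since $\mu_{q+1}(\lambda_0)=0$, the form $f$ is bounded. It is closed and non-zero, and its spectrum is $\{\lambda_0\}$. This settles the case $q=0$.

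If $q\ge1$, take $\varphi\in C_c^\infty(F')$ such that $\varphi(\lambda_0)=1$ and $\lambda\cdot\Phi$ is negative definite on $\C^q\times\{0\}$ for every $\lambda$ in the support of $\varphi$. Then, $\varphi(\lambda)\ee^{\lambda\cdot\Phi(\zeta)}\theta(\zeta'')$ is a Schwartz function on $E\times F'$, so that
\[
g\coloneqq\Big(\int_{F'}\varphi(\lambda)\ee^{-i\lambda\cdot z}\,\dd\lambda\Big)\theta(\zeta'')\,\dd\overline\zeta_{q+1}\wedge\dots\wedge\dd\overline\zeta_n
\]
is a closed form with Schwartz coefficients. Since
\[
\int_\Nc f\wedge g=(2\pi)^m\int_E\exp\Big(2\sum_{j\le q}a_j(\lambda_0)\abs{\zeta_j}^2\Big)\theta(\zeta'')\,\dd\zeta>0,
\]
the form $f$ is not $\db_b$ of any tempered current.
\end{proof}

\section{Applications}\label{sec:6}

We begin with the \v Silov boundaries of irreducible bounded symmetric domains. If the domain is of tube type, then its \v Silov boundary is totally real, and there is nothing to prove. Otherwise, the CR dimension is $rb$, where $r$ is the rank and $b$ is a positive integer. For example, the Stiefel manifold of the complex $r\times(r+b)$ matrices $Z$ such that $ZZ^*=I$ is of this kind.

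\begin{cor}\label{cor:sym}
Let $\Sigma$ be the \v Silov boundary of an irreducible bounded symmetric domain of rank $r$, not of tube type, and let $rb$ be its CR dimension. Take $q\in\{1,\dots,rb\}$. Then, the Poincar\'e lemma holds on $\Sigma$ in degree $q$, for smooth forms or for currents, if and only if $q$ is not a multiple of $b$.
\end{cor}

\begin{proof}
We use the following classical facts (cf.~\cite{KW,Loos}). The CR manifold $\Sigma$ is homogeneous, and the Cayley transform identifies an open subset of $\Sigma$ with a quadratic CR manifold for which $F$ is a Euclidean Jordan algebra of rank $r$. Every $\lambda\in F$ may be written as $\sum_jt_je_j$ for some Jordan frame $(e_j)$ and some $t_j\in\R$. The corresponding Peirce decomposition splits $E$ into $r$ orthogonal subspaces of dimension $b$, on which $A_\lambda$ acts as $t_1,\dots,t_r$, up to a fixed positive factor.

Thus, $\mu_q=\mu_{q+1}$ if $q$ is not a multiple of $b$. If $q=jb$, then $\mu_q(\lambda)>0=\mu_{q+1}(\lambda)$ for $\lambda=-(e_1+\dots+e_j)$. It remains to apply Theorem~\ref{teo:main}.
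\end{proof}

Testing $Y(q)$ at $\lambda=\pm e_1$ gives $(r-1)b<q<b$. For $r\ge2$, none of the positive cases of Corollary~\ref{cor:sym} is therefore covered by $Y(q)$.

We now show that the signatures of the scalar Levi forms do not decide the validity of the Poincar\'e lemma.

\begin{prop}\label{prop:ex}
Take $E=\C^4$ and $F=\R^2$, and let $\Nc$ and $\widetilde\Nc$ be the quadratic CR manifolds whose scalar Levi forms at $\lambda=(s,t)$ have matrices
\[
A_\lambda=\begin{pmatrix}t&s&0&0\\ s&-t&0&0\\0&0&t&0\\0&0&0&t\end{pmatrix}
\qquad\text{and}\qquad
\widetilde A_\lambda=\begin{pmatrix}0&0&t&0\\0&t&s&0\\ t&s&0&0\\0&0&0&t\end{pmatrix}.
\]
Then, the following hold:
\begin{enumerate}
\item[\textnormal{(1)}] $A_\lambda$ and $\widetilde A_\lambda$ have the same signature for every $\lambda$;
\item[\textnormal{(2)}] on both manifolds, every closed tempered $2$-current is $\db_b$ of a tempered current;
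\item[\textnormal{(3)}] the Poincar\'e lemma in degree $2$ holds on $\Nc$ and fails on $\widetilde\Nc$.
\end{enumerate}
\end{prop}

\begin{proof}
The eigenvalues of $A_\lambda$ are $\pm\abs\lambda,t,t$. The upper left $3\times3$ block of $\widetilde A_\lambda$ has determinant $-t^3$. For $t\neq0$, its signature is thus the same as for $s=0$, where its eigenvalues are $t,t,-t$. For $t=0$, its eigenvalues are $s,-s,0$. For both matrices and for $\lambda\neq0$, the pair $(n_+,n_-)$ is therefore $(3,1)$, $(1,3)$, or $(1,1)$, according as $t>0$, $t<0$, or $t=0$. This proves (1), and (2) follows from Theorem~\ref{teo:temp}.

For $\Nc$ we have $\mu_2=\mu_3=\max(0,-t)$. For $\widetilde\Nc$, take $s=1$ and let $t\to0^-$. Two eigenvalues of the block tend to $1$ and $-1$, so that the third one is asymptotic to $t^3$. Hence, $\mu_2=\abs t$ and $\mu_3\sim\abs t^3$, and (3) follows from Theorem~\ref{teo:main}.
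\end{proof}

By~\cite{PR}, the Kohn Laplacian of $\widetilde\Nc$ is locally solvable on $2$-forms. Thus, local solvability of the Kohn Laplacian does not imply the Poincar\'e lemma in the same degree.

Finally, duality gives a criterion for solvability with compact supports.

\begin{cor}
Take $q\in\{1,\dots,n-1\}$. Then, every closed compactly supported $q$-current on $\Nc$ is $\db_b$ of a compactly supported current if and only if $\Nc$ satisfies $(C_{n-q+1})$.
\end{cor}

\begin{proof}
Let $P$ be the operator $\db_b$ on the smooth $(n-q)$-forms on $\Nc$. By Proposition~\ref{prop:approx}, in each positive degree the images under $\db_b$ of smooth forms are dense among the smooth closed forms on $\Nc$. By Theorem~\ref{teo:main}, condition $(C_{n-q+1})$ therefore holds if and only if $P$ has closed range. By the closed range theorem for Fr\'echet spaces, this means that the range of the transpose of $P$ is the annihilator of $\ker P$. Now, the transpose of $P$ is $\pm\db_b$ on the compactly supported $(q-1)$-currents. Since $n-q\ge1$, the same density shows that the annihilator of $\ker P$ is the space of closed compactly supported $q$-currents.
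\end{proof}

\end{document}
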